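\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ee}{\mathcal E^{(\epsilon)}}
\newcommand{\Ed}{\mathcal E^{(\mathrm{dif})}}
\newcommand{\He}{H^{(\epsilon)}}
\newcommand{\Hd}{H^{(\mathrm{dif})}}
\newcommand{\qed}{\quad$\square$\medskip}

\begin{document}

\begin{center}{\Large\bf An invariance principle for equilibrium Kawasaki dynamics in continuum with singular and discontinuous potentials}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
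\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Consider infinitely many particles in $\R^d$ which jump at rates that are reversible for a Gibbs measure. Let the jumps have size $\epsilon$ and speed up time by $\epsilon^{-2}$. Kondratiev, Kutoviy and Lytvynov proved that the generators converge on smooth local functions. They obtained convergence of finite-dimensional distributions under a core hypothesis, which they could verify for bounded $C^3$ potentials of rapid decay. We prove weak convergence in Skorokhod space, with no core hypothesis, for every potential in their theorem and every activity. We also allow hard cores, discontinuous potentials, Metropolis rates, and all even jump densities with finite second moment. For potentials with an integrable power decay, the result extends to the one-parameter family of rates whose diffusion limits have a configuration-dependent, unbounded mobility. It holds for all parameters $s\in[1/2,1]$, and for $s\in[0,1/2)$ under an integrability condition on the singularity.}

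\section{Introduction}

In a continuum Kawasaki dynamics, the points of a locally finite set $\gamma\subset\R^d$ move by jumps whose rates depend on the surrounding points. Let $\phi$ be a pair potential and $E(x,\gamma)=\sum_{u\in\gamma}\phi(x-u)$. For $s\in[0,1]$ and an even function $a\ge0$, the generator
\begin{multline}\label{gen}
(HF)(\gamma)=-\sum_{x\in\gamma}\int_{\R^d}dy\,a(x-y)\exp\big[(1-s)E(x,\gamma\setminus x)-sE(y,\gamma\setminus x)\big]\\
\times\big(F(\gamma\setminus x\cup y)-F(\gamma)\big)
\end{multline}
is symmetric with respect to the Gibbs measures $\mu$ of $\phi$. The equilibrium processes were constructed in \cite{KLR}. Replace $a$ by $\epsilon^{-d-2}a(\cdot/\epsilon)$. For radial $a$ and smooth $\phi$, Taylor's formula suggests that the limit as $\epsilon\to0$ is a constant multiple of
\begin{equation}\label{difgen}
\sum_{x\in\gamma}m_x(\gamma)\Big(-\frac12\Delta_xF(\gamma)+s\sum_{u\in\gamma\setminus x}\la\nabla_xF(\gamma),\nabla\phi(x-u)\ra\Big),
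\end{equation}
where $m_x(\gamma):=\exp[(1-2s)E(x,\gamma\setminus x)]$ is the mobility of the particle $x$. For $s=1/2$ this describes the gradient stochastic dynamics, that is, interacting Brownian particles \cite{AKR,Os}.

For $s=1/2$, Kondratiev, Kutoviy and Lytvynov \cite[Theorem~6.1]{KKL} proved that the generators converge in $L^2(\mu)$ on a set $\mathfrak D$ of smooth local functions. Among their assumptions, $a$ is bounded, radial and compactly supported, and $e^{-\phi/2}\in C^1_{\rm b}$. To deduce convergence of finite-dimensional distributions, they assume that $\mathfrak D$ is a core for the limit generator. By \cite{CPY}, this is true if $\phi\in C^3_{\rm b}$ and its derivatives decay at a suitable superpolynomial rate. For singular potentials, and for potentials with power decay, their result on the processes is conditional. For $s\ne1/2$ they point out that no core is known \cite[Remark~6.2]{KKL}. Related approximations, at the level of generators or forms, appear in \cite{FKKL,LL}.

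We prove that the processes themselves converge, in Skorokhod space, with no core hypothesis. For $s=1/2$ our theorem covers every potential of \cite[Theorem~6.1]{KKL}. It also covers hard spheres and square wells, for which \eqref{difgen} has no classical meaning. The density $a$ only needs a finite second moment, and this cannot be relaxed. For $s\ne1/2$ we require $|\phi|+|\nabla\phi|=O(|x|^{-d-\alpha})$ for some $\alpha>0$. For $s<1/2$ we also restrict the strength of the singularity.

We use Mosco convergence \cite{Mo} of the Dirichlet forms. For limits of nonlocal forms in finite dimensions see \cite{BBM,FKV}, and for Metropolis algorithms see \cite{ZBK}. The upper bound in Mosco convergence concerns the closure of the smooth cylinder functions, whereas the lower bound only yields a weakly differentiable limit. The main work is to show that these two Sobolev spaces coincide. Uniqueness results of this kind were proved by Tanemura \cite{Ta} for Brownian hard balls. Kawamoto, Osada and Tanemura \cite{KOT} derive such results from uniqueness for an infinite system of stochastic differential equations (see \cite{OT}), and apply their criterion to Ruelle potentials of class $C_0^3$.

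Our two proofs of the coincidence use no dynamics. For $s=1/2$ we observe the particles with noise and add random bonds, in the manner of Edwards and Sokal \cite{ES}, so that the system splits into finite clusters. For $s\ne1/2$ the mobility is in general unbounded, and we need errors that are polynomially small. We obtain them by conditioning on a randomly grown region. This step adapts the variance increment argument behind the pinning lemma \cite{Mon,RT}. It also uses the idea, familiar from \cite{SS}, that rarely revealed variables contribute little.

Section~\ref{gibbs} contains the assumptions on the potential and a moment estimate. Sections~\ref{kaw} and~\ref{grad} define the two dynamics. The results are stated in Section~\ref{main} and proved in Section~\ref{proofs}.

\section{Gibbs measures on configuration spaces}\label{gibbs}

Let $\Gamma$ be the set of locally finite subsets of $\R^d$, $d\ge1$. It is a Borel subset of the Polish space $\ddot\Gamma$ of integer-valued Radon measures with the vague topology. We write $\la\varphi,\gamma\ra=\sum_{x\in\gamma}\varphi(x)$ and $\gamma_\Lambda=\gamma\cap\Lambda$. For $r\in\Z^d$, put $Q_r=r+[-\frac12,\frac12)^d$ and $\gamma_r=\gamma_{Q_r}$. A function $F$ is local if $F(\gamma)=F(\gamma_\Lambda)$ for some bounded $\Lambda$. The algebra $\FC$ consists of the functions $g(\la\varphi_1,\cdot\ra,\dots,\la\varphi_N,\cdot\ra)$ with $g\in C_{\rm b}^\infty(\R^N)$ and $\varphi_i\in C_0^\infty(\R^d)$. The notation $\eta\Subset\gamma$ means that $\eta$ is a finite subset of $\gamma$, and $\lambda=\sum_n dx^{\otimes n}/n!$ is the Lebesgue--Poisson measure on finite configurations. Constants $C$ may change from line to line.

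Let $\phi:\R^d\to(-\infty,+\infty]$ be even, superstable and lower regular in the sense of Ruelle \cite{Ru}, with $e^{-\phi}-1\in L^1(\R^d)$. In particular, $\phi$ is bounded below. Fix any $z>0$ and any tempered Gibbs measure $\mu$ with potential $\phi$ and activity $z$. We write $\EE$ for expectation when $\gamma$ has law $\mu$.

Only two properties of $\mu$ will be used. The first is the iterated Georgii--Nguyen--Zessin identity: for measurable $\Theta\ge0$,
\begin{equation}\label{GNZ}
\EE\sum_{\eta\Subset\gamma}\Theta(\eta,\gamma\setminus\eta)
=\int\lambda(d\eta)\,z^{|\eta|}e^{-\Phi(\eta)}\int\mu(d\omega)\,\Theta(\eta,\omega)\prod_{x\in\eta}e^{-E(x,\omega)},
\end{equation}
where $\Phi(\eta)=\sum_{\{x,u\}\subset\eta}\phi(x-u)$. The second is Ruelle's estimate \cite{Ru} (see \cite[Theorem~3.1]{KKL}): there are $\xi,\psi>0$ such that
\begin{equation}\label{RB}
\EE\sum_{\eta\Subset\gamma}\Theta(\eta)\le\int\Theta(\eta)\,\xi^{|\eta|}\exp\Big[-\psi\sum_r|\eta_r|^2\Big]\lambda(d\eta),\qquad\Theta\ge0.
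\end{equation}

The following two conditions are assumed throughout.
\begin{description}
\item[(R1)] For some $\sigma\ge0$, we have $\phi=+\infty$ on $\{|x|<\sigma\}$, and $\phi$ is locally bounded on $\{|x|>\sigma\}$. If $\sigma>0$, then $\phi$ is radial near the sphere $|x|=\sigma$.
\item[(R2)] There is a symmetric compact set $K\supset\{|x|\le\sigma\}$ such that $K\cap\{|x|>\sigma\}$ has measure zero, $\phi$ is locally Lipschitz on $K^c$, and
$$\sum_{r:\ \operatorname{dist}(Q_r,K)\ge1}\|\nabla\phi\|_{L^\infty(Q_r)}<\infty.$$
\end{description}
Thus $\phi$ may jump across $K$, and no rate of blow-up is prescribed as $|x|\downarrow\sigma$.

\begin{lemma}\label{mom}
There is $C_0$ such that, for all measurable $\Theta(\eta)\ge0$ and $f_r=f_r(\eta)\ge0$,
$$\EE\sum_{\eta\Subset\gamma}\Theta(\eta)e^{\sum_rf_r|\gamma_r|}\le\int\Theta(\eta)\,\xi^{|\eta|}\exp\Big[\sum_r\Big(C_0(f_r+f_r^2)-\frac\psi2|\eta_r|^2\Big)\Big]\lambda(d\eta).$$
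\end{lemma}

\noindent{\it Proof.} For each point of $\gamma_r\setminus\eta$, write $e^{f_r}=1+(e^{f_r}-1)$. Expand the product and apply \eqref{RB}. The cube $Q_r$ contributes at most the factor
$$e^{f_r|\eta_r|-\psi|\eta_r|^2}\sum_{j\ge0}\frac{\xi^j(e^{f_r}-1)^j}{j!}\,e^{-\psi j^2}.$$
The series is at most $e^{2\xi f_r}$ if $f_r\le1$, and at most $e^{\xi+f_r^2/4\psi}$ in all cases. Finally, $f_r|\eta_r|\le f_r^2/2\psi+\psi|\eta_r|^2/2$.\qed

Put $O_\gamma=\{x:\operatorname{dist}(x,\gamma)>\sigma\}$. By (R2) and the integrability of $e^{-\phi}-1$, the numbers $\sup_{Q_r}|\phi|$ are summable over large $r$. Hence, for $\mu$-a.e.\ $\gamma$, the function $E(\cdot,\gamma)$ is locally bounded and a.e.\ continuous on $O_\gamma$. Lemma~\ref{mom}, with $\Theta$ concentrated on $\eta=\varnothing$, gives
\begin{equation}\label{tails}
\sup_r\EE e^{\psi'|\gamma_r|^2}<\infty,\qquad\sup_x\EE\big[\one_{O_\gamma}(x)e^{-tE(x,\gamma)}\big]<\infty
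\end{equation}
for some $\psi'>0$ and all $t\ge0$.

\section{Kawasaki dynamics}\label{kaw}

Let $a\ge0$ be even, with $0<\int(1+|h|^2)a(h)\,dh<\infty$. Fix $s\in[0,1]$ and an even continuous function $\vartheta:\R\to(0,1]$ with $\vartheta(0)=1$. For $x,y\in O_\gamma$ set
$$\varkappa(\gamma,x,y)=e^{-sE(x,\gamma)-sE(y,\gamma)}\,\vartheta\big(E(y,\gamma)-E(x,\gamma)\big),$$
and set $\varkappa=0$ otherwise. Define the quadratic form
\begin{multline}\label{Ee}
\Ee(F)=\frac z{2\epsilon^2}\int\mu(d\gamma)\int dx\int a(h)\,dh\ \varkappa(\gamma,x,x+\epsilon h)\\
\times\big(F(\gamma\cup(x+\epsilon h))-F(\gamma\cup x)\big)^2.
\end{multline}
For $\vartheta=1$ this is the form of the scaled operator \eqref{gen}. The choice $s=1/2$, $\vartheta(t)=e^{-|t|/2}$ gives the Metropolis rates.

If $F\in\FC$, or $F=\la\varphi,\cdot\ra$ with $\varphi\in C_0^\infty$, there is a bounded set $\Lambda$ such that
\begin{equation}\label{lip}
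|F(\gamma\cup(x+\epsilon h))-F(\gamma\cup x)|\le C\epsilon|h|\big(\one_\Lambda(x)+\one_\Lambda(x+\epsilon h)\big).
\end{equation}
So $\sup_\epsilon\Ee(F)<\infty$, by \eqref{tails}. By \eqref{GNZ} and Fatou's lemma, \eqref{Ee} is well defined and lower semicontinuous on $L^2(\mu)$. Its restriction to $\FC$ is therefore closable, and the closure $(\Ee,D(\Ee))$ is a Dirichlet form. We denote its nonnegative generator by $\He$. Truncation gives $\la\varphi,\cdot\ra\in D(\Ee)$. By dominated convergence, $D(\Ee)$ also contains the bounded continuous cylinder functions, so we recover the form used in \cite{KLR,KKL}.

The next lemma provides the processes in our generality. The inequality is of Kipnis--Varadhan type \cite{KV}, and its proof uses forward and backward martingales as in \cite{LZ}.

\begin{lemma}\label{proc}
Let $\mathcal E$ be a Dirichlet form on $L^2(\mu)$ whose domain contains $1$ and all $\la\varphi,\cdot\ra$, $\varphi\in C_0^\infty$, and let $\mathcal E(1)=0$. The associated Markov process $X$ with initial law $\mu$ has a version with c\`adl\`ag paths in $\ddot\Gamma$. For $F\in D(\mathcal E)$,
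\begin{equation}\label{max}
\EE\sup_{t\in[0,T]\cap\mathbb Q}F(X_t)^2\le C\big(\|F\|_2^2+T\mathcal E(F)\big),
\end{equation}
with an absolute constant $C$.
\end{lemma}

\noindent{\it Proof.} Construct $X$ by Kolmogorov's theorem. Let $P$ be the semigroup at time $\tau=1/n!$, and put $Y_j=X_{j\tau}$. The variables $F(Y_{j+1})-PF(Y_j)$ and $F(Y_j)-PF(Y_{j+1})$ are forward and backward martingale differences with variance at most $2\tau\mathcal E(F)$. Their difference is the increment of $(F+PF)(Y_j)$. Also $\|F-PF\|_2^2\le\tau\mathcal E(F)$. Doob's inequality gives \eqref{max} on the grid, and we let $n\to\infty$.

If $F$ is the $1$-resolvent of a nonnegative function, then $e^{-t}F(X_t)$ is a supermartingale. So $F(X_t)$ a.s.\ has one-sided limits along the rationals. Such $F$ span a dense subspace of $D(\mathcal E)$, so \eqref{max} extends this property to all of $D(\mathcal E)$. Apply it to $\la\varphi,\cdot\ra$ for a countable convergence determining family of $\varphi$. The right limits $X_{t+}$ form a c\`adl\`ag process, which is a version of $X$ by strong continuity of the semigroup.\qed

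We write $X^{(\epsilon)}$ for the process of $\Ee$.

\section{Gradient stochastic dynamics}\label{grad}

Suppose that $F(\gamma\cup\cdot)\in W^{1,2}_{\rm loc}(O_\gamma)$ for $\mu$-a.e.\ $\gamma$. By \eqref{GNZ}, the gradient $\nabla_xF(\gamma)$ with respect to a particle $x\in\gamma$ is then defined a.e., and
$$\Q(F):=\EE\sum_{x\in\gamma}m_x|\nabla_xF|^2=z\int\mu(d\gamma)\int_{O_\gamma}e^{-2sE(x,\gamma)}|\nabla_xF(\gamma\cup x)|^2dx.$$
Let $W$ be the space of all such $F\in L^2(\mu)$ with $\Q(F)<\infty$.

For a ball $B$, let $2B$ be the concentric ball of twice the radius, and let $\Gamma_{B,n}$ be the set of $\gamma$ such that $2B\subset O_\gamma$ and $|E(\cdot,\gamma)|\le n$ a.e.\ on $2B$. Countably many sets $\Gamma_{B,n}\times B$ cover $\{\gamma\}\times O_\gamma$ for a.e.\ $\gamma$. Configurations in $\Gamma_{B,n}$ have no point in $2B$, so \eqref{GNZ} gives
\begin{equation}\label{loc}
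\int_{\Gamma_{B,n}}\mu(d\gamma)\int_{2B}F(\gamma\cup x)^2dx\le z^{-1}e^n\|F\|_2^2.
\end{equation}
It follows that $W$ is complete for the norm $(\|F\|_2^2+\Q(F))^{1/2}$. By \eqref{tails}, $\FC\subset W$. Let $W_0$ be the closure of $\FC$ in $W$. The matrix $c=\int h\otimes h\,a(h)\,dh$ is positive definite, and we put
$$\Ed(F)=\frac12\,\EE\sum_{x\in\gamma}m_x\la c\nabla_xF,\nabla_xF\ra,\qquad D(\Ed)=W_0.$$
This is a Dirichlet form to which Lemma~\ref{proc} applies. We denote its generator by $\Hd$ and its process by $X^{(\mathrm{dif})}$.

\section{Main results}\label{main}

When $s\ne1/2$ we need one more condition.
\begin{description}
\item[(D)] For some $\alpha>0$, $|\phi(x)|+|\nabla\phi(x)|=O(|x|^{-d-\alpha})$ as $|x|\to\infty$, and for some $p>1+d+2d/\alpha$,
\begin{equation}\label{sing}
\int_{\sigma<|x|<\sigma+1}\exp\big[(p(1-2s)-1)\phi(x)\big]\,dx<\infty.
\end{equation}
\end{description}
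Condition \eqref{sing} holds automatically if $s\ge\frac12-\frac1{2p}$. It holds for every $s$ if $\phi$ is bounded on $\{|x|>\sigma\}$.

\begin{theorem}\label{T1}
Assume {\rm(R1)} and {\rm(R2)}. If $s\ne1/2$, assume also {\rm(D)}. Then, as $\epsilon\to0$:

{\rm(i)} $\Ee\to\Ed$ in the sense of Mosco. Hence $e^{-t\He}\to e^{-t\Hd}$ strongly, and for every $F\in D(\Hd)$ there are $F_\epsilon\in D(\He)$ with $F_\epsilon\to F$ and $\He F_\epsilon\to\Hd F$ in $L^2(\mu)$.

{\rm(ii)} $X^{(\epsilon)}$ converges in law in $D([0,\infty),\ddot\Gamma)$ to $X^{(\mathrm{dif})}$, which has continuous paths. The same holds for any fixed initial law that is absolutely continuous with respect to $\mu$.
\end{theorem}

The proof rests on the following description of the limit domain.

\begin{theorem}\label{T2}
Under the assumptions of Theorem~{\rm\ref{T1}}, $W_0=W$.
\end{theorem}

In the setting of \cite[Theorem~6.1]{KKL}, $\phi$ is finite and $C^1$ away from the origin, and bounded at infinity. Condition c) of that theorem then gives the summability in (R2). So (R1) and (R2) hold with $\sigma=0$ and $K=\{0\}$. Since $\FC\subset\mathfrak D\subset W$, Theorem~\ref{T2} identifies the limit form of \cite{KKL} with $\Ed$. This gives the following consequence.

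\begin{corollary}
Under the hypotheses of {\rm\cite[Theorem~6.1]{KKL}} alone, the scaled equilibrium Kawasaki dynamics converges to the equilibrium gradient stochastic dynamics weakly in $D([0,\infty),\ddot\Gamma)$.
\end{corollary}

\begin{remark}\rm
The second moment of $a$ is necessary. Let $a$ be radial and integrable, with infinite second moment. Apply Step~2 below to $a\one_{\{|h|\le n\}}$ and let $n\to\infty$. It follows that every weak limit point of $\beta(\beta+\He)^{-1}F$ lies in the closed subspace $\{\Q=0\}$ of $L^2(\mu)$. If a sequence $X^{(\epsilon_n)}$ with $\epsilon_n\to0$ were tight, then for $F\in\FC$ these resolvents would tend to $F$ as $\beta\to\infty$, uniformly in $n$. This would force $\Q(F)=0$ for all $F\in\FC$, which is false.
\end{remark}

\begin{remark}\rm
For hard spheres, and for hard spheres with a square well, Theorem~\ref{T1} covers all $s\in[0,1]$. For the Lennard-Jones potential in $\R^3$ it covers $5/12<s\le1$. We have not proved convergence for strongly singular potentials when $s$ is small, nor for merely measurable potentials. We make no claim about essential self-adjointness.
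\end{remark}

\section{Proofs}\label{proofs}

\noindent{\it Proof of Theorem} \ref{T1}, {\it given Theorem} \ref{T2}.

\smallskip
{\it Step 1: upper bound.} Let $F\in\FC$ and fix $h$. For a.e.\ $(\gamma,x)$,
\begin{equation}\label{kconv}
\varkappa(\gamma,x,x+\epsilon h)\to\one_{O_\gamma}(x)e^{-2sE(x,\gamma)}.
\end{equation}
By \eqref{tails}, $\varkappa(\cdot,x,y)$ is bounded in $L^2(\mu)$ uniformly in $x,y$. In view of \eqref{lip}, Vitali's theorem in $(\gamma,x)$ and dominated convergence in $h$ give
\begin{equation}\label{up}
\Ee(F)\to\Ed(F),\qquad F\in\FC.
\end{equation}
By a diagonal argument, every $F\in W_0$ is an $L^2$-limit of functions $F_\epsilon\in\FC$ with $\Ee(F_\epsilon)\to\Ed(F)$.

\smallskip
{\it Step 2: lower bound.} Let $F_\epsilon\to F$ weakly in $L^2(\mu)$ along a sequence on which $\Ee(F_\epsilon)$ has a finite limit. The functions
$$V_\epsilon=\epsilon^{-1}\varkappa(\gamma,x,x+\epsilon h)^{1/2}\big(F_\epsilon(\gamma\cup(x+\epsilon h))-F_\epsilon(\gamma\cup x)\big)$$
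are bounded in $L^2(\mu\otimes dx\otimes a\,dh)$. Pass to a subsequence with weak limit $V$.

Take $\varphi\in C_0^\infty(B)$ and a bounded function $\zeta(\gamma,h)$ which vanishes for $\gamma\notin\Gamma_{B,n}$ and for large $|h|$. For small $\epsilon$, $\varkappa$ is bounded away from zero where $\zeta\varphi\ne0$, and
$$\int V_\epsilon\,\varkappa^{-1/2}\zeta\varphi=\int\zeta\,F_\epsilon(\gamma\cup x)\,\frac{\varphi(x-\epsilon h)-\varphi(x)}\epsilon.$$
By \eqref{kconv} and \eqref{loc}, the limit of this identity is
$$\int Ve^{sE(x,\gamma)}\zeta\varphi=-\int\zeta\,F(\gamma\cup x)\la h,\nabla\varphi(x)\ra.$$
So, for a.e.\ $(\gamma,h)$, the function $e^{sE}V$ is the weak derivative of $F(\gamma\cup\cdot)$ on $O_\gamma$ in the direction $h$. The measure $a\,dh$ is not concentrated on a hyperplane, so $F\in W$. By Theorem~\ref{T2}, $F\in W_0$, and
$$\Ed(F)\le\tfrac z2\|V\|^2\le\lim\Ee(F_\epsilon).$$
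Steps 1 and 2 are the two conditions of Mosco convergence. This is equivalent to strong convergence of the resolvents, and of the semigroups \cite[Theorem~2.4.1, Corollary~2.6.1]{Mo}. For the last claim in (i), take $F_\epsilon=(1+\He)^{-1}(1+\Hd)F$.

\smallskip
{\it Step 3: tightness.} Let $\epsilon$ run through a sequence tending to $0$. Applied to $\la\varphi,\cdot\ra$, inequality \eqref{max} gives the compact containment condition in $\ddot\Gamma$. The algebra $\FC$ separates points and contains the constants. By \cite[Chapter~3, Theorems~9.1 and~9.4]{EK}, it therefore suffices to approximate $F(X^{(\epsilon)}_t)$, for $F\in\FC$, by a martingale plus the time integral of a bounded process. The approximation is needed in the norm of \eqref{max}. Both the error and the bound must be uniform in $\epsilon$.

Put $F^\epsilon_\beta=\beta(\beta+\He)^{-1}F$. Then $|\He F^\epsilon_\beta|\le2\beta\|F\|_\infty$, so $F_\beta^\epsilon(X_t^{(\epsilon)})$ has the required form. The spectral theorem gives $\|F-F_\beta^\epsilon\|_2^2\le\Ee(F)/\beta$ and
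$$\Ee(F-F_\beta^\epsilon)\le\Ee(F)-\beta(F,F-F_\beta^\epsilon)_{L^2(\mu)}.$$
The right side decreases to $0$ as $\beta\to\infty$. By \eqref{up} and (i), it converges as $\epsilon\to0$ to the same expression for $\Ed$, which also decreases to $0$. By Dini's theorem, the convergence in $\beta$ is uniform along our sequence. Now \eqref{max} gives tightness.

\smallskip
{\it Step 4: the limit.} Strong convergence of the semigroups gives convergence of $\EE\prod_if_i(X^{(\epsilon)}_{t_i})$ for all bounded measurable $f_i$. This proves weak convergence for initial laws with bounded density. Approximation in total variation extends it to all densities.

Finally, for $F\in\FC$ and $X=X^{(\mathrm{dif})}$, reversibility and the chain rule give
$$\lim_{t\downarrow0}t^{-1}\EE(F(X_t)-F(X_0))^4=8\Ed(F^3,F)-6\Ed(F^2,F^2)=0.$$
Summing over a fine grid and using Fatou's lemma, we see that $F(X_t)$ has no jumps. Countably many such $F$ separate points, so $X$ is continuous.\qed

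We now prepare the proof of Theorem~\ref{T2}. Bounded functions are dense in $W$, by truncation. Weak compactness gives the following criterion:
\begin{equation}\label{crit}
F_n\in W_0,\quad F_n\to F\text{ in }L^2(\mu),\quad\sup_n\Q(F_n)<\infty\quad\Longrightarrow\quad F\in W_0.
\end{equation}
We also have
\begin{equation}\label{mob}
\sup_r\EE\sum_{x\in\gamma_r}m_x^p<\infty,
\end{equation}
with $p$ from (D), or with any $p>1$ if $s=1/2$. Indeed, the expectation equals $z\int_{Q_r}\EE[\one_{O_\gamma}(x)e^{tE(x,\gamma)}]dx$ with $t=p(1-2s)-1$. For $t\le0$ use \eqref{tails}. For $t>0$, \eqref{RB} bounds the integrand by $\exp[\xi\int_{|x|>\sigma}(e^{t\phi}-1)_+dx]$, which is finite by (D).

Choose $\varphi\in C_0^\infty$ with $\varphi\ge\one_{Q_0}$. Choose a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\ge3$ put
$$\chi_R(\gamma)=\prod_{r\in\Z^d}\chi\big(\la\varphi(\cdot-r),\gamma\ra-\log^{2/3}(R+|r|)\big).$$
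By \eqref{tails}, \eqref{mob} and H\"older's inequality, the finite partial products have energy at most $C\sum_r\exp[-C^{-1}\log^{4/3}(R+|r|)]$. Hence $\chi_R\in W_0$, and
\begin{gather}
\mu(\chi_R\ne1)+\Q(\chi_R)=O(R^{-j})\quad\text{for every }j,\label{cut1}\\
|\gamma_r|\le1+\log^{2/3}(R+|r|)\quad\text{for all $r$, if }\chi_R(\gamma)>0.\label{cut2}
\end{gather}

\begin{lemma}\label{local}
Let $V$ be bounded and local, with $\chi_RV\in W$ for all $R$. Then $\chi_RV\in W_0$ for all $R$. In particular, bounded local elements of $W$ belong to $W_0$.
\end{lemma}

\noindent{\it Proof.} {\it Step 1: reduction to $n$ particles.} Let $\Omega_n\subset(\R^d)^n$ be the set where $|x_i-x_j|>\sigma$ for all $i\ne j$. On $\Omega_n$ put
$$\rho_i=\exp\Big[-2s\sum_{j\ne i}\phi(x_i-x_j)-\Phi(\{x_j\}_{j\ne i})\Big],\qquad\Q_n(g)=\int_{\Omega_n}\sum_i\rho_i|\nabla_ig|^2.$$
The weights are bounded above, and locally bounded away from zero in $\Omega_n$.

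Let $V(\gamma)=V(\gamma_\Lambda)$ for a ball $\Lambda$, and let $\Lambda'$ be a larger concentric ball. Consider the configurations $\omega$ with no point within distance $\sigma+1$ of $\Lambda'$, with $|E(\cdot,\omega)|\le C$ on $\Lambda'$, and with $\chi_{R'}(\omega\cup\eta)=1$ for all $n$-point sets $\eta\subset\Lambda'$. By \eqref{GNZ}, every bounded set is empty with positive probability. So these $\omega$ have positive measure when $C$ and $R'$ are large. Restricting \eqref{GNZ} to them, we see that $V(\{x_1,\dots,x_n\})$ is weakly differentiable on $\Omega_n\cap(\Lambda')^n$ and has finite energy there. Put
$$g_n(x_1,\dots,x_n)=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}V(\{x_i\}_{i\in I}).$$
This function is bounded and symmetric, and it vanishes outside $\Lambda^n$. Since $\phi$ is bounded below, $\rho_i$ is at most a constant times the corresponding weight of any subfamily containing $i$. Hence $\Q_n(g_n)<\infty$.

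Write $g[\gamma]$ for the sum of $g$ over all $n$-tuples of distinct points of $\gamma$. Then $V=\sum_ng_n[\cdot]/n!$, and only finitely many terms are nonzero on $\{\chi_R>0\}$. If $g$ is a tensor product of functions in $C_0^\infty(\R^d)$, then $g[\cdot]$ is a polynomial in linear functionals. It agrees on $\{\chi_R>0\}$ with an element of $\FC$, so $\chi_Rg[\cdot]\in W_0$. For $g$ supported in a fixed bounded set, \eqref{cut2}, \eqref{GNZ} and \eqref{tails} give
$$\Q(\chi_Rg[\cdot])\le C\big(\|g\|_\infty^2+\Q_n(g)\big).$$
By \eqref{crit}, $\chi_Rg[\cdot]\in W_0$ for all $g\in C_0^\infty((\R^d)^n)$. It remains to approximate $g_n$ by such functions, boundedly a.e.\ and in the seminorm $\Q_n^{1/2}$, with supports in a fixed bounded set.

\smallskip
{\it Step 2: the boundary of $\Omega_n$.} If $\sigma=0$ and $d\ge2$, let $N=\partial\Omega_n$. Otherwise let $N$ be the set where two different pairs are at distance $\sigma$. In both cases $N$ is closed and lies in finitely many submanifolds of codimension at least two, so it has zero $W^{1,2}$-capacity. Since $g_n$ and the weights are bounded, multiplication by cutoffs reduces the problem to functions vanishing near $N$.

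Now use a partition of unity. Inside $\Omega_n$, mollification suffices. Near a remaining boundary point exactly one pair, say $x_1,x_2$, is close to distance $\sigma$. Use coordinates $(t,y)$, where $t=|x_1-x_2|-\sigma$ and $y$ consists of the direction of $x_1-x_2$ and of $x_2,\dots,x_n$. By (R1), each $\rho_i$ is comparable to a function of $t$ alone, and $\rho_1$ is comparable to $\rho_2$. So mollification in $y$ converges in energy, and we may assume that the $y$-derivatives of our function $g$ are bounded. Then $g(t\vee\tau,y)\to g$ in energy as $\tau\downarrow0$. These approximants are in the unweighted space $W^{1,2}$ across $t=0$, so they can be mollified.

If $d=1$ and $\sigma=0$, carry out this argument in the chamber $x_1<\dots<x_n$. The symmetric extensions of the resulting smooth functions are Lipschitz and can be mollified in turn.

The last assertion of the lemma follows from \eqref{crit} as $R\to\infty$.\qed

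Let $K^j$ denote the closed $j\delta_0$-neighbourhood of $K$. By (R2), we can fix $\delta_0\in(0,1)$ so that
\begin{equation}\label{thin}
\xi\operatorname{vol}\big(K^3\cap\{|x|>\sigma\}\big)\le1/4.
\end{equation}
From now on, $F\in W$ and $|F|\le1$. We must show that $F\in W_0$. The symbol $\EE$ will include the auxiliary random marks and bonds.

\medskip
\noindent{\it Proof of Theorem} \ref{T2} {\it for $s=1/2$}.

\smallskip
{\it Step 1: marks and bonds.} Let $0<\delta\le\delta_0/2$. Let $\varrho$ be a smooth probability density which is positive exactly on $\{|x|<\delta\}$ and satisfies $\int|\nabla\varrho|^2/\varrho<\infty$. Give each $x\in\gamma$ an independent mark $y_x$ with density $\varrho(\cdot-x)$, and let $Y$ be the configuration of marks. Let $Q_{r_x}$ be the cube containing $y_x$, and put $n_x=|Y_{r_x}|$.

By (R2), there is an even summable function $g:\Z^d\to(0,\infty)$ such that $g(r-r')$ bounds $|\nabla\phi|$ on the part of the unit neighbourhood of $Q_r-Q_{r'}$ outside $K^1$. Given the marked configuration, place bonds between pairs independently as follows. If $y_x-y_u\in K^2$, the pair $\{x,u\}$ is bonded. Otherwise it is bonded with probability $1-e^{-\tau_{xu}}$, where
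$$\tau_{xu}=\phi(y_x-y_u)-\phi(x-u)+4\delta g(r_x-r_u)n_xn_u.$$
In the second case,
\begin{equation}\label{tau}
2\delta g(r_x-r_u)n_xn_u\le\tau_{xu}\le6\delta g(r_x-r_u)n_xn_u,
\end{equation}
and $e^{-\phi(x-u)}e^{-\tau_{xu}}$ depends on the marks only.

\smallskip
{\it Step 2: all clusters are finite.} For $x\in Q_r$ we have $n_x\le N(x):=\sum_{\|r'-r\|_\infty\le2}|\gamma_{r'}|$. Also $g(r_x-r_u)\le\bar g(x-u)$ for some $\bar g\in L^1(\R^d)$ independent of $\delta$. So, for any $\beta>0$, the conditional probability of a bond is at most
$$h(x-u)e^{\beta N(x)+\beta N(u)},\qquad h=\one_{K^3\cap\{|\cdot|>\sigma\}}+6\delta\beta^{-2}\bar g.$$
Along a self-avoiding path with vertex set $\eta$, the exponential factors multiply to at most $e^{\sum_rf_r|\gamma_r|}$, where $f_r=2\beta\sum_{\|r'-r\|_\infty\le2}|\eta_{r'}|$.

Choose $\beta$ so small that $C_0\sum_r(f_r+f_r^2)\le\frac\psi2\sum_r|\eta_r|^2$ for all $\eta$. Then use \eqref{thin} to fix $\delta$ with $\xi\int h\le1/2$. By Lemma~\ref{mom}, the expected number of self-avoiding paths with $j$ bonds that start in a given cube is at most $\xi2^{-j}$. Hence all clusters are finite a.s.

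\smallskip
{\it Step 3: conditioning.} Let $\Lambda_n$ be the union of the cubes $Q_r$ with $\|r\|_\infty\le n$. Let $\eta$ be the union of the clusters that contain a particle with mark in $\Lambda_n$. Put $Z=\{(y_x,n_x):x\in\eta\}$. Let $\mathbf x$ be the vector of positions of the particles of $\eta$, indexed by their marks.

Compute the joint law of $\eta$ and $\omega=\gamma\setminus\eta$, with their marks, by \eqref{GNZ}. There are no bonds between $\eta$ and $\omega$. By Step~1, the resulting cross factors depend on the marks only. The part of the density that involves $\mathbf x$ is
$$e^{-\Phi(\eta)}\,\Pi(\mathbf x,Z)\prod_{x\in\eta}\varrho(y_x-x).$$
Here $\Pi$ is the probability that the bonds inside $\eta$ join every particle to one with mark in $\Lambda_n$. Consequently, given $Z$, the vector $\mathbf x$ is independent of $\omega$ and its marks. Its conditional density is locally bounded away from zero on the open set where $|x-y_x|<\delta$ for all $x\in\eta$ and all mutual distances exceed $\sigma$.

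Let $\mu_Z$ be the conditional law of $\omega$. Then
$$G(\mathbf x,Z):=\EE[F\mid\mathbf x,Z]=\int F(\eta\cup\omega)\,\mu_Z(d\omega).$$
On the open set just described, $x-u\notin K^1$ for all $x\in\eta$ and $u\in\omega$. By Fubini's theorem, $G$ is weakly differentiable in $\mathbf x$ there, with $\nabla_xG=\EE[\nabla_xF\mid\mathbf x,Z]$. Writing $|\nabla G|^2=\sum_{x\in\eta}|\nabla_xG|^2$, we get
\begin{equation}\label{GA}
\EE|\nabla G|^2\le\Q(F).
\end{equation}
Since $\mathbf x$ determines $\gamma_{\Lambda_{n-1}}$, we also have $\|G-F\|_2\to0$ as $n\to\infty$.

\smallskip
{\it Step 4: localization.} Let $\mathcal Z_k$ be the set of values of $Z$ with at most $k$ marks, all in $\Lambda_k$, with all $n_x\le k$, and with $\EE[|\nabla G|^2\mid Z]\le k$. Define $(\mathbf x^l,Z^l)$ in the same way as $(\mathbf x,Z)$, using only the particles with marks in $\Lambda_l$. Put
$$G'=G(\mathbf x^l,Z^l)\,\one_{\mathcal Z_k}(Z^l).$$
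Clusters are finite, so $G'\to G$ in $L^2$ as first $l\to\infty$ and then $k\to\infty$.

Let $l$ be large. Condition on the marked configuration and on the bonds between particles with marks in $\Lambda_l$. On $\{Z^l\in\mathcal Z_k\}$, \eqref{tau} shows that $(\mathbf x,Z)=(\mathbf x^l,Z^l)$ with conditional probability at least $e^{-\Sigma_l}$, where
$$\Sigma_l=6\delta k^2\sum_{r\in\Lambda_k,\ r'\notin\Lambda_l}g(r-r')|Y_{r'}|^2.$$
In particular, $G'$ does not depend on the version of $G$. By \eqref{tails} and Jensen's inequality, $\EE e^{\Sigma_l}\to1$. Using \eqref{GA} and the conditional independence from Step~3, we obtain, for large $l$,
\begin{equation}\label{GA2}
\EE|\nabla G'|^2\le\EE\big[|\nabla G|^2\one_{\mathcal Z_k}(Z)e^{\Sigma_l}\big]\le\Q(F)+k\,\EE(e^{\Sigma_l}-1)\le\Q(F)+1.
\end{equation}

\smallskip
{\it Step 5: averaging.} The function $V=\EE[G'\mid\gamma]$ is bounded and local. It is an integral over finitely many marks of a finite sum over bond states. For fixed marks and bonds, $Z^l$ does not depend on the positions. The product rule gives
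$$\nabla_xV=\EE[\nabla_xG'\mid\gamma]+\EE[G'S_x\mid\gamma],$$
where $S_x$ is the logarithmic gradient in $x$ of the joint density of these marks and bonds. No boundary term appears at $|x-y_x|=\delta$, because $\varrho$ vanishes there and $G'$ is bounded.

The contributions to $S_x$ of different marks and different pairs are centred and orthogonal, given $\gamma$. A pair whose bond is not forced contributes $\nabla\phi(x-u)$ times a variable of conditional variance $(e^{\tau_{xu}}-1)^{-1}\le\tau_{xu}^{-1}$. Hence, for any vectors $v_x\in\R^d$,
\begin{align*}
\EE\Big[\Big(\sum_x\la v_x,S_x\ra\Big)^2\,\Big|\,\gamma\Big]
&\le C\sum_x|v_x|^2+\EE\Big[\sum_{\{x,u\}}\frac{g(r_x-r_u)}{2\delta n_xn_u}|v_x-v_u|^2\,\Big|\,\gamma\Big]\\
&\le C\sum_x|v_x|^2.
\end{align*}
The last step uses $\sum_ug(r_x-r_u)/n_u\le\sum_rg(r)$. The constant does not depend on $\gamma,n,k,l$.

By duality, $\sum_x|\EE[G'S_x\mid\gamma]|^2\le C$. With \eqref{GA2}, this gives $\Q(V)\le2\Q(F)+C$. By Lemma~\ref{local}, $V\in W_0$. Moreover, $\|V-F\|_2\le\|G'-F\|_2$ can be made arbitrarily small. By \eqref{crit}, $F\in W_0$.\qed

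For $s\ne1/2$ we need a lemma that selects the region on which to condition. Put $J(r)=(1+|r|)^{-d-\alpha}$. Fix a constant $C_1$, and let $k=\lceil\log^2R\rceil$. For $r\in\Z^d$ and finite $U\subset\Z^d$, put
$$A_r=\{r'\in\Z^d:|r'-r|\le C_1\},\qquad U^+=\{r\in\Z^d:\operatorname{dist}(r,U)\le C_1k\}.$$

\begin{lemma}\label{pin}
Let $0<\beta<\alpha/(2+\alpha)$. There are $\nu\in(0,1)$ and $C$ such that the following holds for all large $R$. Let $\mathcal F_U$ be $\sigma$-algebras increasing in $U$, and let $G_U$ be the corresponding conditional expectations of a random variable bounded by $1$. Put $\Delta_r(U)=\|G_{U\cup A_r}-G_U\|_2$. Then there is a probability law $\mathbf P$ on the sets $U$ with $\{|r|\le R\}\subset U\subset\{|r|\le R^C\}$ such that $\pi(r)=\mathbf P(r\in U^+)$ satisfies
\begin{gather}
\sum_r\pi(r)\le CR^d,\qquad\pi(r)\le R^{-\beta}\quad\text{for }|r|\ge R+R^\nu,\label{pin1}\\
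\sum_{r,r'}\pi(r)J(r-r')\,\mathbf E\big[\one_{U^+}(r)\Delta_{r'}(U)^2\big]\le CR^{-\beta}.\label{pin2}
\end{gather}
\end{lemma}

\noindent{\it Proof.} Put $T=R^\beta$ and $\ell=R^{2/(2+\alpha)}$, and choose $\nu$ with $\beta+2/(2+\alpha)<\nu<1$. Let $L$ be a power of $\log R$ such that $\sum_{|j|\le C_1(k+1)}J(r+j)\le LJ(r)$ for all $r$. With a constant $C_2$ to be chosen, define for $0\le t\le T$
\begin{gather*}
w(r)=(1+|r|/R)^{-d-\alpha},\qquad f_t(r)=\min\big\{2,\ e^{1+(R-|r|)/\ell+C_2Lt}\big\},\\
\bar\pi_t=f_t+C_2Lt\,\ell^{-\alpha}w.
\end{gather*}
For large $R$ we have $f_t\le Cw$ and $(C_2LT)^2\ell^{-\alpha}\le1$. Splitting the sums at $|r'|=|r|/2$ gives
$$J*w\le Cw,\qquad(J\one_{\{|\cdot|>\ell\}})*w\le C\ell^{-\alpha}w.$$
Also $f_t(r')\le ef_t(r)$ when $|r-r'|\le\ell$. Since $\bar\pi_t^2\le4f_t+2\ell^{-\alpha}w$, it follows that
\begin{equation}\label{super}
J*\bar\pi_t^2\le C_3(f_t+\ell^{-\alpha}w),
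\end{equation}
with $C_3$ independent of $C_2$. Fix $C_2>C_3$.

Run a Markov chain $U_t$ from $U_0=\{|r|\le R\}$. For each $r'$ with $|r'|\le R^N$, where $N$ is a large constant, let it jump from $U$ to $U\cup A_{r'}$ at rate
$$\sum_{r\in U^+}\bar\pi_t(r)J(r-r').$$
The state space is finite. The probabilities $\pi_t(r)=\mathbf P(r\in U_t^+)$ vanish outside a fixed finite set and satisfy $\partial_t\pi_t\le L\,J*(\bar\pi_t\pi_t)$.

We claim that $\pi_t<\bar\pi_t$ for $t\le T$. This holds at $t=0$. At a first time of equality, at a site $r$, we would have $f_t(r)\le1$. Then \eqref{super} gives
$$\partial_t\pi_t(r)\le L\,(J*\bar\pi_t^2)(r)<C_2L\big(f_t(r)+\ell^{-\alpha}w(r)\big)=\partial_t\bar\pi_t(r),$$
which is impossible. The claim implies \eqref{pin1} for every $\pi_t$, by the choice of $\nu$ and because $LT^2\ell^{-\alpha}\to0$.

A jump to $U\cup A_{r'}$ increases $\|G_U\|_2^2\le1$ by $\Delta_{r'}(U)^2$. So at some time $t\le T$,
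$$\sum_r\sum_{|r'|\le R^N}\bar\pi_t(r)J(r-r')\,\mathbf E\big[\one_{U_t^+}(r)\Delta_{r'}(U_t)^2\big]=\partial_t\mathbf E\|G_{U_t}\|_2^2\le1/T.$$
By \eqref{super}, the terms with $|r'|>R^N$ add at most $C\sum_{|r'|>R^N}w(r')$. This is at most $R^{-1}$ if $N$ is large. Take the law of $U_t$.\qed

\noindent{\it Proof of Theorem} \ref{T2} {\it under} (D). By the condition on $p$, we can choose $\beta<\alpha/(2+\alpha)$ and $0<\theta<1-1/p$ with
\begin{equation}\label{exps}
\beta\theta>d(1-\theta).
\end{equation}
Put $F_R=\chi_RF$. By \eqref{cut1}, $F_R\to F$ in $L^2(\mu)$, and $\Q(F_R)$ is bounded.

\smallskip
{\it Step 1: bonds and attachments.} Choose smooth even functions $b,b_0:\R^d\to[0,1]$ with compact support. We require $b=1$ on $K^1$, $b=0$ outside $K^3$, and $b_0=1$ near $\overline{Q_0}$. We also require
\begin{equation}\label{flat}
|\nabla b|\le C_t\big(b(1-b)\big)^t\quad\text{for every }t\in(0,1),
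\end{equation}
and the same for $b_0$. To achieve this, compose smooth cutoffs with the function $y\mapsto e^{-1/y}/(e^{-1/y}+e^{-1/(1-y)})$.

Given $\gamma$, independently bond each pair $\{x,u\}$ with probability $b(x-u)$, and attach each particle $x$ to each site $r\in\Z^d$ with probability $b_0(x-r)$. By \eqref{RB} and \eqref{thin}, the expected number of self-avoiding paths with $j$ bonds that start in a given cube is at most $\xi4^{-j}$.

For finite $U\subset\Z^d$, let $\eta_U$ be the union of the clusters that contain a particle attached to $U$. It is finite a.s. Let $\mathcal F_U$ be generated by $\eta_U$ together with the bonds and attachments of its particles. These $\sigma$-algebras increase in $U$, and $\gamma_r$ is $\mathcal F_U$-measurable for $r\in U$.

Let $I_U$ be the indicator that every particle of $\eta_U$ is within $k$ bonds of a particle attached to $U$. It is $\mathcal F_U$-measurable, and
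\begin{equation}\label{IU}
\EE(1-I_U)\le C|U|4^{-k}.
\end{equation}
Put $G_U=\EE[F_R\mid\mathcal F_U]$ and $V_U=\EE[I_UG_U\mid\gamma]$. Take $C_1$ large compared with the supports of $b$ and $b_0$. Let $V=\mathbf EV_U$, with the law from Lemma~\ref{pin}. Since $U\supset\{|r|\le R\}$, martingale convergence and \eqref{IU} give $V\to F$ in $L^2(\mu)$ as $R\to\infty$.

\smallskip
{\it Step 2: the gradient.} The function $v=e^{-\phi}(1-b)$ is Lipschitz and vanishes on $K^1$. By \eqref{GNZ}, $G_U$ is the following function of $\eta=\eta_U$:
$$G_U(\eta)=\frac{\int F_R(\eta\cup\omega)\Psi(\eta,\omega)\,\mu(d\omega)}{\int\Psi(\eta,\omega)\,\mu(d\omega)},$$
where
$$\Psi(\eta,\omega)=\prod_{u\in\omega}\Big[\prod_{r\in U}\big(1-b_0(u-r)\big)\prod_{x\in\eta}v(x-u)\Big].$$
In particular, $V_U$ depends only on the $\gamma_r$ with $r\in U^+$.

The denominator is positive. By Lemma~\ref{mom}, the local Lipschitz constants of $\Psi(\cdot,\omega)$ are $\mu$-integrable. Moreover, $\Psi$ vanishes when a point of $\eta$ is close to the complement of $O_\omega$. So $G_U$ is weakly differentiable on each $\Omega_n$, and for $x\in\eta_U$,
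$$\nabla_xG_U=\EE[\nabla_xF_R\mid\mathcal F_U]+\sum_{r'}\EE\Big[(F_R-G_U)\sum_{u\in\gamma_{r'}\setminus\eta_U}\nabla\log v(x-u)\,\Big|\,\mathcal F_U\Big].$$
Call the last sum $N_x$. The inner sum is $\mathcal F_{U\cup A_{r'}}$-measurable, so we may replace $F_R$ by $G_{U\cup A_{r'}}$ in the term with index $r'$. Thus
\begin{equation}\label{Nx}
|N_x|\le\sum_{r'}\EE\big[\,|G_{U\cup A_{r'}}-G_U|\,B_{x,r'}\bigm|\mathcal F_U\big],
\end{equation}
where $B_{x,r'}$ is the sum of $|\nabla\log v(x-u)|$ over the $u\in\gamma_{r'}\setminus x$ that are not bonded to $x$.

Now differentiate the finite sum over states that defines $V_U$. Let $S_x$ be the logarithmic gradient in $x$ of the probability of the bonds and attachments of $x$. States of probability zero do not contribute, by \eqref{flat}. Let $x\in\gamma_r$. Then $x$ and all its possible neighbours are surely attached to $A_r$. So the set $\eta_{U\cup A_r}$ does not depend on the random bonds and attachments of $x$, and $\EE[G_{U\cup A_r}S_x\mid\gamma]=0$. We obtain $\nabla_xV_U=\mathcal M_x^U+\mathcal R_x^U$, where
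\begin{align*}
\mathcal M_x^U&=\EE\big[I_U\one_{\eta_U}(x)\,\EE[\nabla_xF_R\mid\mathcal F_U]\bigm|\gamma\big],\\
\mathcal R_x^U&=\EE\big[I_U\one_{\eta_U}(x)N_x+(I_UG_U-G_{U\cup A_r})S_x\bigm|\gamma\big].
\end{align*}
Both terms vanish if $r\notin U^+$.

\smallskip
{\it Step 3: the remainder.} For variables $X_x$ indexed by particles, write $\|X\|_{q,r}^q=\EE\sum_{x\in\gamma_r}|X_x|^q$. By \eqref{flat}, \eqref{tails} and (D), for every $q<\infty$,
$$\|S\|_{q,r}\le C_q,\qquad\|B_{\cdot,r'}\|_{q,r}\le C_qJ(r-r').$$
Now fix $q=2p/(p-1)$, so that $q<2/\theta$. A random variable $X$ with $|X|\le2$ satisfies $\|X\|_{2/\theta}\le2\|X\|_2^\theta$. H\"older's inequality therefore gives
$$\|XS\|_{q,r}\le C\|X\|_2^\theta,\qquad\|XB_{\cdot,r'}\|_{q,r}\le CJ(r-r')\|X\|_2^\theta.$$
By \eqref{Nx}, \eqref{IU} and the conditional Jensen inequality,
$$\|\mathcal R^U\|_{q,r}\le C\,\one_{U^+}(r)\Big(\sum_{r'}J(r-r')\Delta_{r'}(U)^\theta+R^{-d}\Big).$$
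Use \eqref{mob} and H\"older's inequality, and then the Cauchy--Schwarz inequality for $\mathbf E$. The latter produces the factor $\pi(r)$:
\begin{align}
\EE\sum_{x\in\gamma}m_x|\mathbf E\mathcal R_x^U|^2
&\le C\sum_r\big(\mathbf E\|\mathcal R^U\|_{q,r}\big)^2\notag\\
&\le C\sum_{r,r'}\pi(r)J(r-r')\,\mathbf E\big[\one_{U^+}(r)\Delta_{r'}(U)^{2\theta}\big]+CR^{-d}\notag\\
&\le CR^{-\beta\theta}R^{d(1-\theta)}+CR^{-d}.\label{rem}
\end{align}
The last line follows from \eqref{pin1}, \eqref{pin2} and H\"older's inequality. By \eqref{exps}, it tends to $0$.

\smallskip
{\it Step 4: the main term.} For $x\in\eta_U$,
$$m_x(\gamma)=m_x(\eta_U)\exp[(1-2s)E(x,\gamma\setminus\eta_U)],$$
and $x-u\notin K^1$ for all $u\in\gamma\setminus\eta_U$. If $I_U=1$, then $|x|\le2R^C$. If also $\chi_R(\gamma)>0$, then (D) and \eqref{cut2} show that the exponential lies between $\Xi(x)^{-1}$ and $\Xi(x)$, where
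$$\Xi(x)=\begin{cases}C,&|x|\le R-R^\nu,\\ \exp(C\log^{2/3}R),&\text{otherwise}.\end{cases}$$
In the first case we used that all points of $\gamma\setminus\eta_U$ are at distance at least $R^\nu/2$ from $x$.

Apply Jensen's inequality and use this comparison twice: first on $\{\chi_R>0\}$, and then inside the conditional expectation, since $\nabla_xF_R=0$ a.e.\ on $\{\chi_R=0\}$. We get
\begin{equation}\label{mainterm}
\EE\,\chi_R^2\sum_{x\in\gamma}m_x|\mathbf E\mathcal M_x^U|^2\le\sum_r\pi(r)\,\EE\sum_{x\in\gamma_r}\Xi(x)^2m_x|\nabla_xF_R|^2.
\end{equation}
Let $\mathcal S_R=\{x:\,\big||x|-R\big|\le2R^\nu\}$. Outside $\mathcal S_R$, the product $\pi\,\Xi^2$ is bounded, by \eqref{pin1}.

There are arbitrarily large $R$ with
$$\EE\sum_{x\in\gamma\cap\mathcal S_R}m_x|\nabla_xF|^2\le R^{\nu-1}.$$
Indeed, each large dyadic annulus of radius $\rho$ contains at least $\rho^{1-\nu}/C$ disjoint shells $\mathcal S_R$. If the inequality failed for all large $R$, each such annulus would carry energy at least $1/C$, contradicting $\Q(F)<\infty$. By \eqref{cut1}, for these $R$ the shell contributes at most $CR^{\nu-1}\exp(C\log^{2/3}R)$ to \eqref{mainterm}. So \eqref{mainterm} is bounded along a sequence $R\to\infty$.

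Together with \eqref{rem} and \eqref{cut1}, this shows that $\Q(\chi_RV)$ is bounded along that sequence. For fixed $R$, the same estimates give $\chi_{R'}V\in W$ for every $R'$, with constants depending on $R$ and $R'$. Since $V$ is bounded and local, Lemma~\ref{local} gives $\chi_RV\in W_0$. Finally, $\chi_RV\to F$ in $L^2(\mu)$, so $F\in W_0$ by \eqref{crit}.\qed

\end{document}
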